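# The weak Bakry–Émery estimate on metric graphs by counting visits to vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudoin and Kelleher proved that the heat semigroup of a metric graph with finitely many edges satisfies $|(P_tf)'|\le Ce^{Kt}P_t|f'|$, with a negative exponent when the graph is compact. We give a short proof that uses no formula or estimate for the heat kernel of the graph. Along a Brownian path, each visit to a vertex costs the gradient at most a fixed factor. Brownian scaling and the strong Markov property show that all these factors together cost only a constant.

## 1. The theorem and earlier work

Let $G$ be a metric graph with finitely many edges, each a compact interval or a half-line. Loops and multiple edges are allowed. Let $V$ be the vertex set, and give $G$ Lebesgue measure.

Let $H^1$ be the space of continuous functions on $G$ whose restriction to each edge $e$ lies in $H^1(e)$. The Dirichlet form $\int_G (f')^2$ on $H^1$ has carré du champ $\Gamma(f)=(f')^2$. Its generator is the Kirchhoff Laplacian $\Delta f=f''$. The domain of $\Delta$ consists of the $f\in H^1$ that are $H^2$ on each edge and whose outgoing derivatives sum to zero at each vertex. Put $P_t=e^{t\Delta}$.

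**Theorem** (Baudoin–Kelleher [1, Theorem 5.4]).

1. *There are $C>1$ and $K\ge0$ such that, for all $f\in H^1$ and $t\ge0$,*
$$|(P_tf)'|\le Ce^{Kt}\,P_t|f'|\quad\text{a.e.}$$
2. *If $G$ is compact, this holds with $Ce^{-\lambda t}$ in place of $Ce^{Kt}$, for some $C>1$. Here $\lambda$ is the smallest positive eigenvalue of $-\Delta$.*

**The known proof.** The proof in [1] introduces a semigroup on one-forms and intertwines it with $P_t$ by a theorem of Shigekawa [11]. It expands the kernels of both semigroups as infinite signed sums over combinatorial paths, using the formula of Kostrykin, Potthoff and Schrader [6], which extends that of Roth [10]. It then bounds the first sum from above and the second from below by multiples of the same Gaussian [1, Lemma 5.3]. The lower bound has to control cancellation, uniformly in both endpoints. General Gaussian estimates, such as those of [4], do not replace this step, because the constants in the two exponents must agree.

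I know of no other proof. Recent work on weak curvature conditions for metric graphs [9] takes the estimate from [1] as its input.

**What is new.** The statement is due to [1], and the contribution here is the proof. Let $X$ be Brownian motion on $G$, let $N_t$ count its separated visits to vertices before time $t$ (defined in §2), and put
$$A=\max\{1,\ \max_{v\in V}\deg v-1\}.$$
For $t\le1$ and smooth $f$ we prove
$$|(P_tf)'(x)|\ \le\ \mathbb E_x\big[A^{N_t}|f'|(X_t)\big]\ \le\ C_0\,\mathbb E_x|f'|(X_t).$$
Each inequality is proved by looking at one vertex at a time. The tools are the local description of $X$, the strong Markov property, and elementary facts about Brownian motion on the line. The path expansions, the Gaussian bounds and the semigroup on one-forms are not needed. In §6 the same argument recovers three companion results of [1].

**Sources of ideas.** The first inequality is modelled on Hsu's gradient estimate for manifolds with boundary [5], with $N_t$ in the role of the boundary local time. The second is in the spirit of conditional gauge theorems [3]. Subtracting the mean over the legs of a star is a standard device; compare [1, §4.2]. The passage from short to long times follows the idea of [1, §2.3], with operator norms in place of eigenfunction series. None of these results is used below.

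## 2. Brownian motion on the graph

Treating the finitely many components separately, we assume that $G$ is connected. Fix $r>0$ such that every edge is longer than $2r$. The closed balls of radius $r$ about the vertices are then disjoint. The ball about $v$ is a star with $\deg v$ legs, each identified with $[0,r]$ by the distance from $v$.

Let $B$ be Brownian motion on $\mathbb R$, started at $0$, with generator $d^2/dy^2$. Brownian motion on $G$ is the continuous strong Markov process $X$ obtained by gluing Walsh processes with equal weights on the legs; see [2], [7] and [8, §2]. We run it at twice the speed used there, and write $(\mathcal F_s)$ for its filtration. By construction it has the following two properties.

- **(E)** Started inside an edge, $X$ is a one-dimensional Brownian motion until it hits $V$.
- **(V)** Started at a vertex $v$, and stopped at the time $S$ when it first reaches distance $r$ from $v$, its distance from $v$ has the law of $|B|$ stopped at $r$. The law of the stopped process is invariant under permutations of the legs.

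For $t>0$ and bounded Borel $F\in L^2$, the function $x\mapsto\mathbb E_xF(X_t)$ is the continuous version of $P_tF$. This is the usual identification: the generator of $X$ is the second derivative with Kirchhoff conditions [7], so the two resolvents agree on $C_c(G)$.

Define $S_0=0$ and, for $n\ge1$,
$$T_n=\inf\{s\ge S_{n-1}:X_s\in V\},\qquad S_n=\inf\{s\ge T_n:\operatorname{dist}(X_s,V)=r\}.$$
We call $T_n$ a *visit* to the vertex $X_{T_n}$, and set $N_t=\#\{n\ge1:T_n<t\}$. Thus a new visit is counted only after the path has moved distance $r$ from the previous one.

## 3. The weight $A^{N_t}$ costs only a constant

**Lemma 1.** *There is $c=c(r)>0$ with the following property. If $v\in V$, $F\ge0$ is bounded and Borel, and $h(t)=\mathbb E_vF(X_t)$, then*
$$c\int_0^th(s)\,ds\le h(t),\qquad 0\le t\le1.$$

*Proof.* Set $h=0$ at negative times. Let $\zeta$ be the first zero of $B$ after time $1$, and let $M=\max_{[0,\zeta]}|B|$. For $0<s\le1$, let $\tau_s$ be the first time after $s$ at which $X$ is at $v$. The strong Markov property at $\tau_s$, followed by (V) and Brownian scaling, gives
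$$h(t)\ \ge\ \mathbb E_v[h(t-\tau_s);\ \tau_s<S]\ =\ \mathbb E[h(t-s\zeta);\ \sqrt s\,M<r]\ \ge\ \mathbb E[h(t-s\zeta);\ M<r].$$
Integrate over $s\in(0,1)$. Since $t\le1\le\zeta$, we have
$$\int_0^1h(t-s\zeta)\,ds=\zeta^{-1}\int_0^th(s)\,ds.$$
The lemma follows with $c=\mathbb E[\zeta^{-1};M<r]$. This is positive because, with positive probability, $B$ stays in $(-r,r)$ until time $1$ and then hits $0$ before $\pm r$. ∎

**Proposition 2.** *There is $C_0>1$ such that, for all $x\in G$, $0\le t\le1$ and bounded Borel $F\ge0$,*
$$\mathbb E_x\big[A^{N_t}F(X_t)\big]\le C_0\,\mathbb E_xF(X_t).$$

*Proof.* Fix a vertex $v$ and define $h$ as in Lemma 1. Let $U_0<U_1<\cdots$ be the visits to $v$, and let $N_t^v$ be the number of them before time $t$. By the strong Markov property, the gaps $U_{k+1}-U_k$ are independent, identically distributed, and independent of $U_0$.

A gap is the sum of an exit time $S$ and the time needed to return from $X_S$ to $v$. These two times are independent, since by (V) the exit point $X_S$ is uniform and independent of $S$. Moreover, $S$ is distributed as the smaller of the hitting times of $r$ and $-r$ by $B$. Its density is therefore at most
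$$2r(4\pi s^3)^{-1/2}e^{-r^2/4s}\le b:=2/r^2.$$
So each gap has density at most $b$. By convolution, for $k\ge1$ the density of $U_k-U_0$ on $[0,1]$ is at most $b_k:=b^k/(k-1)!$.

Now use in turn the strong Markov property at $U_k$, this density bound, Lemma 1, and the strong Markov property at $U_0$:
$$
\begin{aligned}
\mathbb E_x[F(X_t);\,U_k<t]
&=\mathbb E_x[h(t-U_k);\,U_k<t]\\
&\le b_k\,\mathbb E_x\Big[\int_0^{t-U_0}h(s)\,ds;\ U_0<t\Big]\\
&\le \frac{b_k}{c}\,\mathbb E_x[h(t-U_0);\,U_0<t]\\
&\le \frac{b_k}{c}\,\mathbb E_xF(X_t).
\end{aligned}
$$
Put $a=A^{|V|}$. Since $a^{N_t^v}\le a+\sum_{k\ge1}a^{k+1}\mathbf 1_{\{U_k<t\}}$, summing gives
$$\mathbb E_x\big[a^{N_t^v}F(X_t)\big]\le C_0\,\mathbb E_xF(X_t),\qquad C_0=a+\frac{a^2b}{c}\,e^{ab}.$$
Finally, $N_t=\sum_vN_t^v$, so the arithmetic–geometric mean inequality gives $A^{N_t}\le|V|^{-1}\sum_va^{N_t^v}$. Averaging over $v$ finishes the proof. ∎

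## 4. Each visit costs the gradient at most a factor $A$

Call $f$ *smooth* if $f\in\bigcap_k\operatorname{Dom}\Delta^k$. For such $f$, the map $t\mapsto P_tf$ is smooth on $[0,\infty)$ with values in each $\operatorname{Dom}\Delta^k$. By the one-dimensional Sobolev inequality, $u(t,x)=P_tf(x)$ is then smooth, with bounded derivatives, on $[0,\infty)\times e$ for each closed edge $e$. At a vertex, we let $|f'|$ denote the largest of the absolute values of the outgoing derivatives.

**Proposition 3.** *For smooth $f$, $x\in G$ and $0\le t\le1$,*
$$|(P_tf)'|(x)\le\mathbb E_x\big[A^{N_t}|f'|(X_t)\big].$$

*Proof.* Write $W(t,x)=|(P_tf)'|(x)$. This function is bounded.

*On an edge.* The derivative $w=u'$ solves the heat equation. By (E) and Itô's formula, $w(t-s,X_s)$ is a bounded martingale in $s$ up to time $t\wedge T_1$. Hence
$$W(t,x)\le\mathbb E_xW(t-\sigma,X_\sigma),\qquad \sigma=t\wedge T_1.\tag{1}$$
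This also holds for $x\in V$, where $T_1=0$.

*At a vertex.* Let $v$ have degree $d$. Let $w_i(t,y)$ be the derivative of $u$ along leg $i$, in the direction away from $v$, at distance $y\in[0,r]$. The Kirchhoff condition and the continuity of $\Delta u$ give
$$\sum_{i=1}^dw_i(t,0)=0,\qquad \partial_yw_1(t,0)=\dots=\partial_yw_d(t,0).\tag{2}$$
Fix a leg $j$ and subtract the mean:
$$z=w_j-\frac1d\sum_{i=1}^dw_i.$$
Each $w_i$ occurs in $z$ with a coefficient of modulus at most $A/d$. By (2), we have $z(t,0)=w_j(t,0)$ and $\partial_yz(t,0)=0$. The even extension $z(t,|y|)$ is therefore a classical solution of the heat equation on $[-r,r]$. Identifying $S$ with the exit time of $B$ from $(-r,r)$, Itô's formula gives
$$w_j(t,0)=\mathbb E\,z(t-\sigma,|B_\sigma|),\qquad\sigma=t\wedge S.\tag{3}$$
By (V), conditionally on the distance process, $X_\sigma$ lies on a uniformly chosen leg. Taking absolute values in (3) and maximizing over $j$, we obtain
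$$W(t,v)\ \le\ A\,\mathbb E\Big[\frac1d\sum_{i=1}^d\big|w_i(t-\sigma,|B_\sigma|)\big|\Big]\ \le\ A\,\mathbb E_vW(t-\sigma,X_\sigma).\tag{4}$$

*Iteration.* Put $Y_s=W\big(t-(s\wedge t),X_{s\wedge t}\big)$. By the strong Markov property, (1) and (4) give
$$Y_{S_{n-1}}\le\mathbb E_x[Y_{T_n}\mid\mathcal F_{S_{n-1}}],\qquad Y_{T_n}\le A^{\mathbf 1_{\{T_n<t\}}}\,\mathbb E_x[Y_{S_n}\mid\mathcal F_{T_n}].$$
Since $\sum_{k\le n}\mathbf 1_{\{T_k<t\}}=N_t\wedge n$, induction on $n$ yields
$$W(t,x)\le\mathbb E_x\big[A^{N_t\wedge n}\,Y_{S_n}\big].$$
The durations $S_n-T_n$ are independent copies of $S>0$, so $S_n\to\infty$ almost surely. Thus $Y_{S_n}=|f'|(X_t)$ for all large $n$. Proposition 2 with $F=1$ shows that $A^{N_t}$ is integrable, and dominated convergence finishes the proof. ∎

## 5. Proof of the theorem

For smooth $f$, Propositions 2 and 3 give
$$|(P_tf)'|\le C_0\,P_t|f'|\quad\text{a.e.},\qquad 0\le t\le1.\tag{5}$$
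For general $f\in H^1$, apply (5) to the smooth function $P_\varepsilon f$ and let $\varepsilon\to0$. Since $P_\varepsilon f\to f$ in $H^1$, both sides converge in $L^2$. So (5) holds for all $f\in H^1$.

**Part 1.** Split $[0,t]$ into $\lceil t\rceil$ equal intervals and apply (5) on each. Since the semigroup preserves order,
$$|(P_tf)'|\le C_0^{\,1+t}\,P_t|f'|.\tag{6}$$
This is Part 1, with $C=C_0$ and $K=\log C_0$.

**Part 2.** Let $G$ be compact, of total length $L$. The space $H^1$ embeds compactly in $C(G)$. Hence $-\Delta$ has discrete spectrum, and its kernel consists of the constants. The same embedding and the symmetry of $P_1$ give
$$\beta:=\|P_1\|_{2\to\infty}=\|P_1\|_{1\to2}<\infty.$$

Let $t\ge2$. The spectral theorem gives $\|(P_sg)'\|_2\le e^{-\lambda s}\|g'\|_2$ for $g\in H^1$. Combine this with (5) on the first and last units of time:
$$
\begin{aligned}
\|(P_tf)'\|_\infty&\le C_0\beta\,\|(P_{t-1}f)'\|_2\\
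&\le C_0\beta e^{-\lambda(t-2)}\|(P_1f)'\|_2\\
&\le C_0^2\beta^2e^{-\lambda(t-2)}\|f'\|_1 .
\end{aligned}
$$
The same factorization $P_t=P_1P_{t-2}P_1$ gives
$$\Big\|P_t|f'|-L^{-1}\|f'\|_1\Big\|_\infty\le\beta^2e^{-\lambda(t-2)}\|f'\|_1 .$$
Choose $t_0\ge2$ with $\beta^2e^{-\lambda(t_0-2)}\le1/(2L)$. For $t\ge t_0$ we then have $\|f'\|_1\le2L\,P_t|f'|$, and therefore
$$|(P_tf)'|\le2LC_0^2\beta^2e^{2\lambda}\,e^{-\lambda t}\,P_t|f'|.$$
For $t\le t_0$, (6) gives the required bound with constant $C_0^{1+t_0}e^{\lambda t_0}$. The larger of the two constants works for all $t\ge 0$. ∎

The constant $C_0$ depends only on $r$, the number of vertices and the maximal degree. It is crude, and no sharpness is claimed for it.

## 6. Three companion results

The proof of the theorem is complete. The vertex computation also recovers the following results of [1].

**(a) Domination on all one-forms.** Let $\vec\Delta$ be the Laplacian on one-forms of [1, §5.1]. It is the nonpositive self-adjoint operator $\eta\mapsto\eta''$ on the edgewise $H^2$ one-forms that satisfy (2), in outward coordinates, at every vertex.

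The proof of Proposition 3 used only that $w$ is smooth with bounded derivatives, solves the heat equation on each edge, and satisfies (2). It therefore applies to $w=e^{t\vec\Delta}\eta$ for $\eta\in\bigcap_k\operatorname{Dom}\vec\Delta^k$. Proposition 2 and density give
$$|e^{t\vec\Delta}\eta|\le C_0\,P_t|\eta|,\qquad\eta\in L^2,\quad 0\le t\le1.$$
This is the domination hypothesis used for the Sobolev and isoperimetric inequalities in [1, §3].

**(b) The Walsh spider.** Suppose that $G$ consists of $d\ge2$ half-lines joined at one point. We may then take $r=\infty$ in the proof of Proposition 3. Now $N_t\le1$, so neither Proposition 2 nor the restriction $t\le1$ is needed. We obtain
$$|(P_tf)'|\le(d-1)\,P_t|f'|,\qquad f\in H^1,\quad t\ge0.$$

**(c) The lower bound on the constant** [1, Theorem 5.5]. *Let $\tau>0$. If $|(P_tf)'|\le C\,P_t|f'|$ for all $f\in H^1$ and $0\le t\le\tau$, then $C\ge\deg v-1$ for every vertex $v$.* In particular, the constant in (b) is optimal.

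*Proof.* Let $d=\deg v$. Take $f(y)=\min(y,r-y)$ on leg $1$ at $v$, and $f=0$ elsewhere. Define $w_i$ and $z$ as in §4, with $j=1$. The hypothesis gives $|z|\le2C$ up to time $\tau$. Also $z(0,y)=1-1/d$ for $0<y<r/2$.

For $0<t<\tau$, apply (3) to $P_\varepsilon f$ and let $\varepsilon\to0$. Since $z(\varepsilon,\cdot)\to z(0,\cdot)$ in $L^2(0,r)$ and $B_t$ has a bounded density,
$$w_1(t,0)\ge\mathbb E\big[z(0,|B_t|);\,S>t\big]-2C\,\mathbb P(S\le t).$$
The right side tends to $1-1/d$ as $t\to0$. On the other hand, $|f'|$ is the indicator of leg $1$. The hypothesis, continuity and (V) give
$$w_1(t,0)\le C\,P_t|f'|(v)\le C\Big(\frac1d+\mathbb P(S\le t)\Big).$$
Letting $t\to0$ yields $C\ge d-1$. ∎
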